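\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\KL}{\phi_{KL}}

\begin{document}
\title{Sharp Gaps in Gaussian Rate-Distortion-Perception Coding with Limited Common Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Gaussian source that is compressed at rate $R$ under squared error, with common randomness of rate $R_c$ and an i.i.d. reconstruction. Xie et al. showed that the known lower bounds on the distortion-rate-perception function are not tight under weak perception constraints, but their argument does not estimate the gap. We determine how fast the gap closes as $R_c$ grows, at every positive perception level. Without a perception constraint, the relative gap is $\exp(-\kappa(R)e^{2R_c}+O(\kappa(R)+R_c))$ uniformly over all $R>0$ and $R_c\geq0$, where $\kappa(R)$ is given in closed form and the lower bound is explicit. Under the Kullback-Leibler divergence, the decay remains doubly exponential, and the exact exponent is identified through an extremal property of the integer lattice. Under the squared Wasserstein-2 distance, the best known lower bound is strictly improved at every positive perception level. Its gap is of order $e^{-2R_c}$, of order $e^{-4R_c}$, or doubly exponentially small, according as the level is below, at, or above an explicit critical value.
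\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ate}-distortion-perception theory \cite{BM19} studies lossy compression in which the reconstruction must resemble the source in distribution as well as in value. Its limits depend on the amount of randomness shared by the encoder and the decoder. When the reconstruction sequence is required to be i.i.d., this dependence has a single-letter description \cite{SLY15,Wagner22,XLCZ24}, but that description has not been evaluated in general, even for a Gaussian source.

Bounds for the quadratic Gaussian case were derived in \cite{XLCZ24} for the Kullback-Leibler divergence and the squared Wasserstein-2 distance. Xie, Li, Chen, Yu, and Zhang \cite{XLCYZ24} sharpened the Wasserstein lower bound. They also proved that none of the lower bounds is tight when the perception constraint is weak enough. Their proof rests on weak convergence, and they point out that no explicit improvement is known even in the absence of a perception constraint. Qu et al. \cite{QCYX25} solved the Wasserstein problem without the i.i.d. requirement, which supplies another lower bound. The extensions to vector sources in \cite{ZCOW26,WSLQCX26} concern that relaxed problem as well; see \cite{CK26} for a survey.

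This paper replaces the non-tightness statement of \cite{XLCYZ24} with matching upper and lower estimates of the gap. Without a perception constraint, we give an explicit improved lower bound at all rates. We show that it is attained up to a bounded shift of $e^{2R_c}$ and a power of $e^{R_c}$. For the Kullback-Leibler divergence, we find the exact doubly exponential rate at which the lower bound of \cite{XLCZ24} becomes tight. For the squared Wasserstein-2 distance, we strictly improve the lower bounds of \cite{XLCYZ24,QCYX25} at every positive perception level and exhibit a phase transition in their accuracy. We do not obtain a closed form for the distortion-rate-perception function at finite $R_c$.

Several ideas come from earlier work. Wu and Verd\'u \cite{WV10} used Gauss quadrature to approach the Gaussian channel capacity with finite constellations, and Ma, Wu, and Yang \cite{MWY24} determined the order of the best exponent. Rescaled Gauss-Hermite rules appear in kernel quadrature \cite{KOG21}, and lattice Gaussian inputs in \cite{LB14}. Doubly exponential convergence under an information constraint was found for the Gaussian channel by Calmon, Polyanskiy, and Wu \cite{CPW18}; see also \cite{GST25}. Our lattice inequality is proved by the comparison and rearrangement method of approximation theory, and is close in spirit to results in \cite{Babenko83,Korneichuk91}.

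Section \ref{sec:def} states the problem and the known bounds. Section \ref{sec:inf} treats the case without a perception constraint, and Sections \ref{sec:KL} and \ref{sec:W2} treat the two perception measures. Section \ref{sec:con} lists what remains open. Proofs are in the appendices.

Logarithms are natural. Entropy, differential entropy, mutual information, and Kullback-Leibler divergence are written $H$, $h$, $I$, and $\KL(\cdot\|\cdot)$. The density of $\mathcal{N}(0,v)$ is $\gamma_v$. We put $\|Z\|:=\sqrt{\E[Z^2]}$ for a random variable and write $\|f\|_2$ for the norm in $L^2(\mathbb{R})$. Finally, $(a)_+:=\max\{a,0\}$.

\section{Problem Definition and Existing Results}\label{sec:def}

An encoder describes an i.i.d. source at rate $R$, with the help of a uniform seed of rate $R_c$ that the decoder also sees. The decoder must output an i.i.d. sequence whose marginal $p_{\hat X}$ satisfies $\phi(p_X,p_{\hat X})\leq P$. Here $\phi$ is either $\KL(p_{\hat X}\|p_X)$ or the squared Wasserstein-2 distance $W_2^2(p_X,p_{\hat X})$. The infimum of the achievable mean squared errors is $D(R,R_c,P|\phi)$.

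\begin{theorem}[\cite{SLY15}, {\cite[Theorem 1]{XLCZ24}}]
If $\E[X^2]<\infty$, then $D(R,R_c,P|\phi)$ is the infimum of $\E[(X-\hat X)^2]$ over Markov chains $X\leftrightarrow U\leftrightarrow\hat X$ with
\begin{align}
I(X;U)\leq R,\qquad I(\hat X;U)\leq R+R_c,\qquad\phi(p_X,p_{\hat X})\leq P.\label{eq:feas}
\end{align}
\end{theorem}

We call such a pair $(U,\hat X)$ feasible. After an affine change of variables, we may and do assume $X\sim\mathcal{N}(0,1)$. Throughout, $R\in(0,\infty)$, $R_c\in[0,\infty)$, and
\begin{align*}
d:=e^{-2R},\quad r:=1-d,\quad C:=R+R_c,\quad\xi:=\sqrt{r(1-e^{-2C})},\quad P':=1+r-2\xi.
\end{align*}
Let $\psi(\sigma):=-\log\sigma+(\sigma^2-1)/2$, and let $\sigma(P)\in[0,1]$ solve $\psi(\sigma)=P$. Define
\begin{align*}
\underline D(R,R_c,P|\KL)&:=\min_{\sigma\in[\sigma(P),1]}1+\sigma^2-2\sigma\sqrt{r(1-e^{-2(C+P-\psi(\sigma))})},\\
\underline D'(R,R_c,P|W_2^2)&:=\min_{\sigma\in[(1-\sqrt P)_+,1]}\ \sup_{\alpha>0}\ 1+\sigma^2-2\sqrt{r(\sigma^2-\delta_+^2(\sigma,\alpha))},\\
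D^*(R,R_c,P)&:=d+(\sqrt{P'}-\sqrt P)_+^2,
\end{align*}
where $\delta_+(\sigma,\alpha):=\alpha^{-1}\big(e^{-C}-\sqrt{1-\alpha(1+\sigma^2-P)+\alpha^2\sigma^2}\big)_+$.

\begin{theorem}[\cite{XLCZ24,XLCYZ24,QCYX25}]\label{thm:known}
We have $D(R,R_c,P|\KL)\geq\underline D(R,R_c,P|\KL)$. Both $\underline D'(R,R_c,P|W_2^2)$ and $D^*(R,R_c,P)$ are lower bounds on $D(R,R_c,P|W_2^2)$. The reconstruction distribution $\mathcal{N}(0,\sigma^2)$ achieves distortion $1+\sigma^2-2\sigma\xi$, with perception loss $\psi(\sigma)$ or $(1-\sigma)^2$, respectively.
\end{theorem}

At $P=\infty$ the choice of $\phi$ is immaterial, and we write $D(R,R_c,\infty)$. Theorem \ref{thm:known} then reads
\begin{align}
0\leq e^{2R}D(R,R_c,\infty)-1\leq re^{-2R_c}.\label{eq:old}
\end{align}
The non-tightness theorem of \cite{XLCYZ24} says that the first inequality is always strict and that the second is strict for small $R$. That work also considers
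\begin{align*}
D_e(R,R_c):=\min\{\E[(X-U)^2]:I(X;U)\leq R,\ H(U)\leq R+R_c\}\geq D(R,R_c,\infty),
\end{align*}
which corresponds to a deterministic decoder and reduces to entropy-constrained scalar quantization at $R_c=0$.

\section{A Doubly Exponential Law}\label{sec:inf}

Let
\begin{align}
\beta:=\operatorname{arccosh}\frac1{1-e^{-2R}},\qquad\kappa(R):=\frac\pi e\,\beta\coth\frac\beta2=\frac\pi e\,\beta\sqrt{2e^{2R}-1}.
\end{align}
The function $\kappa$ decreases from $\infty$ to $2\pi/e$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all $R\in(0,\infty)$ and $R_c\in[0,\infty)$,
\begin{align}
D(R,R_c,\infty)&\geq e^{-2R}\Big(1+\exp\big(-\kappa(R)(e^{2R_c}+71)-36R_c\big)\Big),\label{eq:lower}\\
D(R,R_c,\infty)\leq D_e(R,R_c)&\leq e^{-2R}\Big(1+\exp\big(-\kappa(R)(e^{2R_c}-c)+cR_c\big)\Big).\label{eq:upper}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:lower} and \ref{app:upper}, which use the lemmas in Appendix \ref{app:pre}.
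\end{IEEEproof}

Inequality (\ref{eq:lower}) is an explicit improvement of the kind asked for in \cite{XLCYZ24}. Its numerical constants are not optimized, and the improvement is too small to show on a plot. Its content is that it matches (\ref{eq:upper}) and does not degrade as $R\to\infty$. For example, to come within $\epsilon$ of the classical distortion-rate function at a fixed $R$, the necessary and sufficient common randomness rate is
\begin{align*}
R_c=\tfrac12\log\log\tfrac1\epsilon-\tfrac12\log\kappa(R)+o(1),\qquad\epsilon\to0.
\end{align*}
The Gaussian reconstruction behind (\ref{eq:old}) needs $\frac12\log\frac1\epsilon+O(1)$.

\section{Kullback-Leibler Divergence}\label{sec:KL}

Under a finite divergence constraint, the reconstruction cannot be discrete. We take it to be a discrete variable plus a small Gaussian noise. Seen through the test channel of the source, the discrete variable should be almost Gaussian. Seen through the small noise, it should be as far from Gaussian as the constraint permits, since this lowers $I(\hat X;U)$. The next theorem shows that a lattice reconciles these two demands best. For $u>0$, let
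\begin{align*}
\theta_u(x):=\sum_{j\in\mathbb{Z}}\gamma_u(x-j),\qquad\Lambda(u):=\int_0^1\theta_u\log\theta_u\,\mathrm{d}x.
\end{align*}

\begin{theorem}\label{thm:lattice}
Let $n$ be a positive integer and $\mu$ an $n$-periodic nonnegative measure on $\mathbb{R}$. Assume that $\mu([0,n))=n$ and that $\int_{[0,n)}e^{2\pi ijx/n}\mu(\mathrm{d}x)=0$ for all integers $0<|j|<n$. Then, for every $u>0$ and every continuous convex function $\Phi$ on $[0,\infty)$,
\begin{align*}
\frac1n\int_0^n\Phi(\mu*\gamma_u)\,\mathrm{d}x\leq\int_0^1\Phi(\theta_u)\,\mathrm{d}x.
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:lattice}.
\end{IEEEproof}

By de Bruijn's identity on the circle, $\Lambda$ decreases continuously and strictly from $\infty$ to $0$. Define
\begin{align*}
\Omega(x):=2\pi e\,\Lambda^{-1}(x)\,e^{2x},\qquad x\in(0,\infty).
\end{align*}
Reduction modulo $1$ lowers differential entropy, so $\Omega>1$. We set $\Omega(\infty):=1$ and $\Omega(x):=\infty$ for $x\leq0$, in agreement with the limits at the two ends.

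\begin{theorem}\label{thm:KL}
For every $R\in(0,\infty)$ and $P\in(0,\infty]$,
\begin{align*}
\lim_{R_c\to\infty}e^{-2R_c}\log\frac1{D(R,R_c,P|\KL)-\underline D(R,R_c,P|\KL)}=\kappa(R)\,\Omega\big(P-\psi(\sqrt r)\big),
\end{align*}
with the convention $\log\frac10=\infty$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:KL}.
\end{IEEEproof}

For $P<\psi(\sqrt r)$, the gap vanishes once $R_c$ is large, as already follows from \cite[Corollary 2]{XLCZ24}. For $P>\psi(\sqrt r)$, the two known bounds differ by $\Theta(e^{-2R_c})$. Theorem \ref{thm:KL} shows that the lower one is accurate to doubly exponential precision, and it gives the exact exponent of the error.

\section{Squared Wasserstein-2 Distance}\label{sec:W2}

\begin{theorem}\label{thm:W2lower}
For all $R\in(0,\infty)$, $R_c\in[0,\infty)$, and $P\in(0,\infty]$, we have $D^*(R,R_c,P)\geq\underline D'(R,R_c,P|W_2^2)$ and
\begin{align}
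D(R,R_c,P|W_2^2)\geq D^*(R,R_c,P)+\min\Big\{1,\sqrt{P/P'}\Big\}\big(D(R,R_c,\infty)-e^{-2R}\big).\label{eq:W2lower}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:W2lower}.
\end{IEEEproof}

Combined with (\ref{eq:lower}), this is an explicit bound that strictly exceeds both known ones for every $P>0$. In \cite{XLCYZ24}, non-tightness was shown only above an unspecified threshold. No improvement is possible at $P=0$, where the bounds in Theorem \ref{thm:known} meet.

Since $D^*$ is the optimal distortion without the i.i.d. requirement \cite[Theorem 2]{QCYX25}, the difference $D-D^*$ is the price of that requirement. Its order changes abruptly at $P_c:=(1-\sqrt r)^2$.

\begin{theorem}\label{thm:W2}
Fix $R\in(0,\infty)$ and $P\in(0,\infty]$. As $R_c\to\infty$,
\begin{align*}
D(R,R_c,P|W_2^2)-D^*(R,R_c,P)=\begin{cases}\Theta(e^{-2R_c})&\text{if }P<P_c,\\ \Theta(e^{-4R_c})&\text{if }P=P_c,\\ \exp\big(-\kappa(R)e^{2R_c}+O(R_c)\big)&\text{if }P>P_c.\end{cases}
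\end{align*}
The same holds with $\underline D'(R,R_c,P|W_2^2)$ in place of $D^*(R,R_c,P)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:W2}.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We have determined the rate at which the known lower bounds on the quadratic Gaussian distortion-rate-perception function become tight, at every positive level of both perception measures. The exact value of the function at finite $R_c$ remains open in general. So do the leading constants in the first two cases of Theorem \ref{thm:W2}, and a numerically useful lower bound at $R_c=0$.

\appendices

\section{Preliminary Lemmas}\label{app:pre}

In Appendices \ref{app:pre}--\ref{app:upper}, all implied constants are absolute. Put
\begin{align*}
t:=\sqrt{1-r^2},\qquad q:=e^{-\beta}=\frac r{1+t},\qquad\tau:=\sqrt{rt}.
\end{align*}
Then $\kappa=\pi t\beta/(ed)$, $r/2\leq q\leq r$, $d\leq t^2\leq2d$, $1-q\geq t/2$, and
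\begin{align}
\log\tfrac1r\leq\beta\leq\kappa,\qquad\beta^2\leq\tfrac{2d}r,\qquad\tfrac{2\pi}e\leq\kappa\leq\tfrac\pi e\big(2+\tfrac{\beta^2}6\big).\label{eq:kappa}
\end{align}
For an even integer $m\geq2$, put
\begin{align*}
N:=mt,\qquad k:=\frac{\sqrt m}{\pi\tau},\qquad\delta_m:=q^{2m}m^{-10}.
\end{align*}

For any real random variable $Y$ and probability measure $\nu$, the chain rule gives
\begin{align}
\KL\big(p_{XY}\,\|\,\nu(\mathrm{d}y)\gamma_d(x-y)\mathrm{d}x\big)=\KL(p_Y\|\nu)+I(X;Y)-R+\frac{\|X-Y\|^2-d}{2d}.\label{eq:chain}
\end{align}
Given a Markov chain $X\leftrightarrow U\leftrightarrow V$, define its slack at rate $R$ by
\begin{align*}
\Delta:=I(X;U)-R+\frac{\|X-V\|^2-d}{2d}.
\end{align*}
Let $Y:=\E[X|U]$ have law $\nu$. Since $\|X-V\|^2=\|X-Y\|^2+\|Y-V\|^2$, (\ref{eq:chain}) and data processing yield
\begin{align}
\KL(\gamma_1\|\nu*\gamma_d)+\frac{\|Y-V\|^2}{2d}\leq\Delta.\label{eq:slack}
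\end{align}

Let $\varphi_j$ be the orthonormal Hermite functions, so that $\varphi_j''=(x^2-2j-1)\varphi_j$ and $|\varphi_j|\leq1$. The classical facts about them used below are in \cite{Szego75}. We need two scalings and a kernel:
\begin{align*}
e_j(y):=\frac{\varphi_j(y/\tau)}{\sqrt\tau},\qquad\tilde e_j(y):=\frac{\varphi_j(y/(\sqrt2\tau))}{(\sqrt2\tau)^{1/2}},\qquad K(y,v):=\sum_{j<m}\tilde e_j(y)\tilde e_j(v).
\end{align*}
Note that $\tilde e_i\tilde e_j$ lies in the span of $e_0,\ldots,e_{i+j}$.

\begin{lemma}\label{lem:K}
For all $y$ and $v$,
\begin{align}
k\sqrt{\frac m{m+1}}\Big(1-\frac{y^2}{4Nr}\Big)&\leq K(y,y)\leq k\Big(1+\frac1{2m}\Big),\label{eq:diag}\\
|K(y,v)-K(v,v)|&\leq\pi k\sqrt{|y-v|K(v,v)}.\label{eq:holder}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $L:=\varphi_m'^2+(2m+1-x^2)\varphi_m^2$. The Christoffel-Darboux formula gives $\sum_{j<m}\varphi_j^2=(L-\varphi_m^2)/2$. Since $L'=-2x\varphi_m^2$, we have $L\leq L(0)=(2m+1)\varphi_m(0)^2$. For $x^2<2m+1$, the ratio $L/(2m+1-x^2)$ dominates $\varphi_m^2$. It also increases with $|x|$, its derivative being $2x\varphi_m'^2/(2m+1-x^2)^2$. Hence, for all $x$,
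\begin{align*}
(m-x^2/2)\varphi_m(0)^2\leq\sum_{j<m}\varphi_j(x)^2\leq(m+1/2)\varphi_m(0)^2.
\end{align*}
By Wallis' inequalities, $\varphi_m(0)^2=\pi^{-1/2}2^{-m}\binom m{m/2}$ lies between $\sqrt2/(\pi\sqrt{m+1})$ and $\sqrt2/(\pi\sqrt m)$. Rescaling proves (\ref{eq:diag}).

The differential equation implies $\|f'\|_2^2\leq(m/\tau^2)\|f\|_2^2$ on the span of $\tilde e_0,\ldots,\tilde e_{m-1}$. Applying this and the Cauchy-Schwarz inequality to $f=K(\cdot,v)$ proves (\ref{eq:holder}).
\end{IEEEproof}

Let $b(y|x):=\gamma_{rd}(y-rx)$, so that $\gamma_1(x)b(y|x)=\gamma_r(y)\gamma_d(x-y)$. Mehler's formula states that
\begin{align*}
\sum_jq^j\varphi_j(x)\varphi_j(x')=\frac1{\sqrt{\pi(1-q^2)}}\exp\Big(-\frac{(1+q^2)(x^2+x'^2)-4qxx'}{2(1-q^2)}\Big).
\end{align*}
We have $2q/(1+q^2)=r$ and $(1-q^2)/(1+q^2)=t$. Comparison with the bivariate normal density with variances $r$ and correlation $r$ therefore gives
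\begin{align}
\int\gamma_1(x)b(y|x)b(y'|x)\,\mathrm{d}x=\sum_j\lambda_je_j(y)e_j(y'),\qquad\lambda_j:=\frac1r\sqrt{\frac q{2\pi}}\,q^j.\label{eq:mehler}
\end{align}

\begin{lemma}\label{lem:quad}
Let $N\geq10$, and let $\nu$ be a probability measure with $\KL(\gamma_1\|\nu*\gamma_d)\leq\delta_m$. For all $f,g$ in the span of $\tilde e_0,\ldots,\tilde e_m$,
\begin{align*}
\Big|\int\frac{fg}{\gamma_r}\,\mathrm{d}\nu-\int fg\,\mathrm{d}y\Big|\leq\frac1m\|f\|_2\|g\|_2.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $E_j(x):=\int e_j(y)b(y|x)\mathrm{d}y$. By (\ref{eq:mehler}), $\int\gamma_1E_iE_j=\lambda_j1\{i=j\}$ and $\gamma_r\cdot(E_j*\gamma_d)=\lambda_je_j$. By Parseval's identity, $\sum_jE_j(x)^2=T:=(4\pi rd)^{-1/2}$.

Write $G:=fg=\sum_{j\leq2m}c_je_j$ and put $F:=\sum_{j\leq2m}c_jE_j/\lambda_j$. Then $G/\gamma_r=F*\gamma_d$, and
\begin{align*}
\int F^2\gamma_1\leq\frac{\|G\|_2^2}{\lambda_{2m}},\qquad\sup|F|\leq\frac{\sqrt T\|G\|_2}{\lambda_{2m}}.
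\end{align*}
With $p:=\nu*\gamma_d$, the quantity to be bounded is $|\int F(p-\gamma_1)|$. Let $w:=\sqrt p-\sqrt{\gamma_1}$. Then $p-\gamma_1=2\sqrt{\gamma_1}w+w^2$ and $\|w\|_2^2\leq\KL(\gamma_1\|p)\leq\delta_m$. Thus
\begin{align*}
\Big|\int F(p-\gamma_1)\Big|\leq\Big(2\sqrt{\delta_m/\lambda_{2m}}+\delta_m\sqrt T/\lambda_{2m}\Big)\|G\|_2.
\end{align*}
The upper bound in (\ref{eq:diag}), applied with $m+2$, gives $\sup f^2\leq1.2k\|f\|_2^2$. So $\|G\|_2\leq\sqrt{1.2k}\|f\|_2\|g\|_2$. Since $\lambda_0\geq(4\pi r)^{-1/2}$ and $N\geq10$, both $1.2k/\lambda_0$ and $T/\lambda_0$ are at most $m$. The resulting factor is at most $2m^{-9/2}+m^{-9}\leq1/m$.
\end{IEEEproof}

\section{Proof of (\ref{eq:lower})}\label{app:lower}

\begin{lemma}\label{lem:info}
Let $N\geq10$. If $X\leftrightarrow U\leftrightarrow V$ has slack $\Delta\leq\delta_m$, then $Y:=\E[X|U]$ satisfies $|\E[Y^2]-r|\leq r/N$ and $\E[Y^4]\leq4r^2$. Moreover,
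\begin{align*}
I(U;V)\geq H_m:=\frac12\log\frac{2em}{\pi t}-\frac8N-\frac{4\log m}{N^2}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $\nu$ be the law of $Y$ and $p:=\nu*\gamma_d$. By (\ref{eq:slack}), the squared Hellinger distance between $p$ and $\gamma_1$ is at most $\Delta$. Hence $|\int f(p-\gamma_1)|^2\leq2\Delta\int f^2(p+\gamma_1)$ for every $f$. By Jensen's inequality, the fourth and eighth moments of $p$ are at most those of $\gamma_2$, namely $12$ and $1680$. Taking $f=x^2$ and $f=x^4$ gives
\begin{align*}
|\E[Y^2]-r|\leq6\sqrt\Delta,\qquad\E[Y^4]\leq3r^2+96\sqrt\Delta.
\end{align*}
The moment claims follow because $\sqrt\Delta\leq r^2/(10^4N)$.

Let $B:=\{y:y^2\leq2Nr\}$. On $B$ we have $K(v,v)\geq k/3$, so (\ref{eq:holder}) gives
\begin{align}
|K(y,v)/K(v,v)-1|\leq\sqrt{30k|y-v|},\qquad v\in B.\label{eq:flat}
\end{align}
Put $\ell:=1/(60km^2)$ and $J_v:=B\cap[v-\ell,v+\ell]$. If $J_v$ is nonempty, let $v'$ maximize $K(y,y)$ on it. Then $K(y,v')^2\geq(1-1/m)^2K(v',v')K(y,y)$ for $y\in J_v$. Lemma \ref{lem:quad} with $f=g=K(\cdot,v')$ yields
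\begin{align*}
\int_{J_v}\frac{K(y,y)}{\gamma_r(y)}\nu(\mathrm{d}y)\leq\frac{1+1/m}{(1-1/m)^2}\leq1+\frac4m.
\end{align*}
Set $w(y,v):=1\{y\in J_v\}K(y,y)/\gamma_r(y)+1/m$. The Donsker-Varadhan inequality gives
\begin{align*}
I(U;V)\geq I(Y;V)\geq\E[\log w(Y,V)]-5/m.
\end{align*}

Let $\mathcal{E}:=\{Y\notin J_V\}$. By (\ref{eq:slack}), $\Pb\{|Y-V|>\ell\}\leq2d\Delta/\ell^2\leq730m^5\Delta/r\leq m^{-2}$. Also, $\Pb\{Y\notin B\}\leq N^{-2}$. So $\Pb(\mathcal{E})\leq2/N^2$, and $\E[Y^21_{\mathcal{E}}]\leq3r/N$ by the Cauchy-Schwarz inequality. On $\mathcal{E}$ we have $\log w=-\log m$. Off $\mathcal{E}$, (\ref{eq:diag}) gives
\begin{align*}
\log w(Y,V)\geq\frac12\log\frac{2m}{\pi t}-\frac1{2m}+\Big(1-\frac1N\Big)\frac{Y^2}{2r},
\end{align*}
and the first term is at most $\log m$. Taking expectations,
\begin{align*}
I(U;V)\geq\frac12\log\frac{2m}{\pi t}+\frac12\Big(1-\frac1N\Big)\Big(1-\frac4N\Big)-\frac{11}{2m}-\frac{4\log m}{N^2}\geq H_m.
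\end{align*}
\end{IEEEproof}

We now prove (\ref{eq:lower}). Let $(U,\hat X)$ be feasible with $\|X-\hat X\|^2=d(1+2\varepsilon)$. To obtain a bound that is uniform in $R$, we first use side information to lower the rate to $R_0:=\min\{R,R_c+1\}$. The subscript $0$ marks parameters evaluated at $R_0$. The quantities $N$, $\delta_m$, and $H_m$ are also taken at $R_0$.

If $R_0<R$, choose $n>0$ with $d(1+n)/(d+n)=d_0$, and let $S$ be $X$ plus independent $\mathcal{N}(0,n)$ noise. Put $\alpha:=n/(d+n)$ and $V:=\alpha\hat X+(1-\alpha)S$. Given $S$, the source is Gaussian with variance $\alpha d/d_0$, and $X\leftrightarrow U\leftrightarrow V$ is a Markov chain. We have $\|X-V\|^2=\alpha d(1+2\alpha\varepsilon)$. The Gaussian rate-distortion bound gives
\begin{align*}
I(S;U)\geq I(S;\hat X)\geq\frac12\log\frac{1+n}{d(1+2\varepsilon)+n}\geq R-R_0-(1-\alpha)\varepsilon.
\end{align*}
Consequently,
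\begin{align*}
I(X;U|S)&=I(X;U)-I(S;U)\leq R_0+(1-\alpha)\varepsilon,\\
I(U;V|S)&=I(U;\hat X)-I(S;\hat X)\leq R_0+R_c+\varepsilon.
\end{align*}
Let $\Delta(s)\geq0$ be the slack at rate $R_0$ of the standardized chain given $S=s$. The above shows $\E[\Delta(S)]\leq\varepsilon$. If $R_0=R$, the same conclusions hold with $S$ constant and $V=\hat X$. Whenever $N\geq10$, Lemma \ref{lem:info} and Markov's inequality thus give
\begin{align}
R_0+R_c+\varepsilon\geq(1-\varepsilon/\delta_m)H_m.\label{eq:markov}
\end{align}

Let $a:=e^{2R_c}$ and $c_0:=\pi(1+r_0)/(2e)\in(0.577,1.156)$. Let $m$ be the least even integer with $N=mt_0\geq c_0(a+40)$. Then $N>23$ and $m\leq Ne^{R_0}\leq3.6N^{3/2}$, so $4\log m\leq2N$. Since $t_0^2=d_0(1+r_0)$,
\begin{align*}
H_m-R_0-R_c\geq\frac12\log\frac N{c_0a}-\frac{10}N\geq\frac{20c_0-10}N\geq\frac1N.
\end{align*}
As $H_m+\delta_m\leq m$, (\ref{eq:markov}) implies $\varepsilon\geq\delta_m/m^2=q_0^{2m}m^{-12}$.

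It remains to estimate this quantity. We have $m\leq131e^{3R_c}$ and
\begin{align*}
2m\beta_0\leq\kappa(R_0)(a+40)+4\beta_0\leq\kappa(R_0)(a+44).
\end{align*}
By (\ref{eq:kappa}), $\kappa(R_0)\leq\kappa(R)+0.07/a$. Therefore
\begin{align*}
\log(1/\varepsilon)\leq\kappa(R)(a+44)+62+36R_c\leq\kappa(R)(a+71)+36R_c,
\end{align*}
which proves (\ref{eq:lower}).

\section{Proof of (\ref{eq:upper})}\label{app:upper}

In this appendix, primes mark parameters evaluated at a rate $R'$ near $R$. A symmetric atomic measure $\mu$, which may depend on $R'$, defines
\begin{align*}
g(x):=\int b'(y|x)\mu(\mathrm{d}y),\qquad p_{U|X}(\mathrm{d}y|x):=\frac{b'(y|x)\mu(\mathrm{d}y)}{g(x)},\qquad\nu:=\frac{\gamma_{r'}\mu}{\E[g(X)]}.
\end{align*}

\begin{lemma}\label{lem:channel}
Let $0<\eta\leq r/8$ and $\delta\leq\eta^2/4$. Suppose that, for $|R'-R|\leq\eta$, every atom of $\mu$ has mass at least $1/\bar k$, $I(X;U)$ is continuous in $R'$, and $\E[g(X)-1-\log g(X)]\leq\delta$. Then some such $R'$ gives
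\begin{align*}
I(X;U)=R,\qquad\|X-U\|^2\leq d(1+3\delta),\qquad H(U)\leq\tfrac12\log(2\pi er\bar k^2)+O(\eta/r).
\end{align*}
Moreover, $\|U\|=\sqrt r+O(\eta)$ and $\E[g(X)]=1+O(\eta)$. Both $\KL(p_U\|\nu)$ and $\KL(\gamma_1\|\nu*\gamma_{d'})$ are at most $\delta$.
\end{lemma}
\begin{IEEEproof}
Let $Z:=\E[g(X)]$. Jensen's inequality gives $Z-1-\log Z\leq\delta$, so $Z=1+O(\eta)$. The density of $p_{XU}$ with respect to $\nu(\mathrm{d}y)\gamma_{d'}(x-y)\mathrm{d}x$ is $Z/g(x)$. Thus the left-hand side of (\ref{eq:chain}) at rate $R'$ equals $\log Z-\E[\log g(X)]\leq\delta$. This proves the two divergence bounds.

With $z:=R'-I(X;U)$, (\ref{eq:chain}) and the rate-distortion bound give
\begin{align*}
d'e^{2z}\leq\|X-U\|^2\leq d'(1+2z+2\delta).
\end{align*}
This forces $|z|<\eta$. By the intermediate value theorem, $I(X;U)=R$ for some $R'$. For this $R'$ we have $d'=de^{-2z}$, so $\|X-U\|^2\leq d(1+2\delta e^{2\eta})\leq d(1+3\delta)$.

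Since $\|X-\E[X|U]\|^2\geq d$, it follows that $\|U-\E[X|U]\|^2\leq3\delta$ and $r-3\delta\leq\|\E[X|U]\|^2\leq r$. This gives the estimate of $\|U\|$. Finally, $|r'-r|\leq2\eta$ and
\begin{align*}
H(U)\leq-\E[\log\nu(\{U\})]\leq\log(\bar kZ)+\tfrac12\log(2\pi r')+\|U\|^2/(2r').
\end{align*}
\end{IEEEproof}

We use two choices of $\mu$. For both, the continuity hypothesis holds by dominated convergence.

\emph{Lattice construction:} Let $\mu$ put mass $1/\bar k$ on each point of $\mathbb{Z}/\bar k$. Take $\eta:=re^{-2R_c}/8$ and
\begin{align*}
2\pi er\bar k^2=e^{2C}(1-c_1e^{-2R_c}),
\end{align*}
where the constant $c_1$ is large enough for the entropy bound in Lemma \ref{lem:channel} to be at most $C$. For large $R_c$, Poisson summation gives $\sup|g-1|\leq4\exp(-2\pi^2r'd'\bar k^2)\leq1/2$. Since $g-1-\log g\leq(g-1)^2$ for $g\geq1/2$, we may take
\begin{align}
\delta=O\big(\exp(-(2\pi/e)e^{2R_c})\big).\label{eq:dlattice}
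\end{align}

\emph{Hermite construction:} Let $N\geq10$ and $\eta:=r/(8N)$. With all parameters taken at $R'$, let $\mu$ put mass $1/K(y_i,y_i)$ on each zero $y_i$ of $\tilde e_m$. This is the Gauss-Hermite rule, so $\int e_j\mathrm{d}\mu=\int e_j\mathrm{d}y$ for $j<2m$. We claim that we may take
\begin{align}
\bar k=k(1+O(1/N)),\qquad\delta=m^{O(1)}(1+\beta)q^{2m},\label{eq:dhermite}
\end{align}
where $k$, $\beta$, and $q$ refer to $R$. Since $|\mathrm{d}\beta/\mathrm{d}R|\leq2t/r$, passing from $R$ to $R'$ changes $2m\beta$ by $O(1)$ and $k$ by a factor $1+O(1/N)$. It therefore suffices to argue at a single rate, and we drop the primes.

The bound on $\bar k$ is (\ref{eq:diag}). The zeros of $\varphi_m$ satisfy $x^2\leq2(m-1)$, so (\ref{eq:diag}) also gives $\mu(\mathbb{R})=O(m^2/k)=O(\tau m^{3/2})$. Further, $(\int|\varphi_j|)^2\leq\pi\int(1+x^2)\varphi_j^2=\pi(j+3/2)$. By (\ref{eq:mehler}), together with $\lambda_0\tau\leq1$ and $1-q\geq1/(2m)$,
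\begin{align*}
\E[(g(X)-1)^2]=\sum_{j\geq2m}\lambda_j\Big(\int e_j\mathrm{d}\mu-\int e_j\mathrm{d}y\Big)^2=O\Big(\sum_{j\geq2m}q^j(m^3+j)\Big)=O(m^5q^{2m}).
\end{align*}
This controls $g-1-\log g$ outside the event $A:=\{g(X)<1/2\}$, and shows $\Pb(A)=O(m^5q^{2m})$. On $A$, we keep one atom and use $1/d\leq2m^2$ to obtain
\begin{align*}
g-1-\log g\leq-\log\big(b(y_1|X)/\bar k\big)\leq m^{O(1)}(1+X^2).
\end{align*}
Splitting at $X^2=8m\beta$ gives $\E[X^21_A]\leq8m\beta\,\Pb(A)+O(q^{2m})$. This proves (\ref{eq:dhermite}).

We now prove (\ref{eq:upper}). Suppose first that $R_c$ exceeds a large absolute constant.

If $R\geq R_c$, use the lattice construction. Here $r\geq1/2$, so $\delta\leq\eta^2/4$. By (\ref{eq:kappa}), $\kappa(R)e^{2R_c}\leq(2\pi/e)e^{2R_c}+O(1)$. So (\ref{eq:dlattice}) gives (\ref{eq:upper}).

If $R<R_c$, use the Hermite construction. Its entropy bound is $\frac12\log\frac{2em}{\pi t}+O(1/N)$. This is at most $C$ for an even $m$ with $N=\frac{\pi(1+r)}{2e}e^{2R_c}-O(1)$. For this $m$ we have $\log m=O(R_c)$ and $2m\beta=\kappa(R)(e^{2R_c}-O(1))$. By (\ref{eq:kappa}) and (\ref{eq:dhermite}), $\delta\leq\eta^2/4$, and (\ref{eq:upper}) follows.

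For bounded $R_c$, it is enough to show $D_e(R,0)\leq e^4d$ and enlarge $c$. This is trivial for $R\leq2$. For $R>2$, use the uniform quantizer with step $8e^{-R}$. Its distortion is at most $16d$, and its entropy is at most $\frac12\log\big(2\pi e((e^R/8+1/2)^2+1/12)\big)\leq R$.

\section{Proof of Theorem \ref{thm:lattice}}\label{app:lattice}

Write $\theta:=\theta_u$ and $\Theta(a):=\int_0^a(\theta-1)$. The function $\theta$ is even, and $\theta'<0$ on $(0,1/2)$ by Jacobi's product formula. So $\Theta$ is odd and positive on $(0,1/2)$.

For $\lambda\in[0,1)$, let $\mu_\lambda:=\lambda\mu+(1-\lambda)\mathrm{d}x$ and $w:=\mu_\lambda*\gamma_u$. Let $f$ be the primitive of $w-1$ with mean zero. By continuity, it suffices to prove the theorem for $\mu_\lambda$.

\emph{Step 1: Comparison.} We claim that $\min\theta<w<\max\theta$ and that, for $a\in(0,1/2)$,
\begin{align}
w(x)=\theta(a)\quad\Longrightarrow\quad|w'(x)|<|\theta'(a)|\ \text{ and }\ |f(x)|<\Theta(a).\label{eq:compare}
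\end{align}
Fix any real $a$, and let $z:=w-\theta(\cdot-a)$. This function is analytic and not identically zero. It is orthogonal to the $n$-periodic trigonometric polynomials of degree less than $n$. Hence it has at least $2n$ sign changes per period, since otherwise one of these polynomials would have the same sign pattern.

On the other hand, $z$ is the Gaussian smoothing of a nonnegative measure minus $n$ point masses per period. Gaussian smoothing does not increase the number of sign changes per period \cite{Karlin68}, so $z$ has at most $2n$ of them. This remains true after a small trigonometric polynomial is added to $z$, because $\mu_\lambda\geq(1-\lambda)\mathrm{d}x$.

If $z$ had a multiple zero $x_0$, adding a small constant (for even order) or a small multiple of $\sin(2\pi(x-x_0)/n)$ (for odd order) would create two more sign changes. So $z$ has exactly $2n$ zeros per period, all simple. Its primitive $f-\Theta(\cdot-a)$ is orthogonal to the same polynomials, and so has at least $2n$ sign changes. By Rolle's theorem, its zeros are simple too.

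Thus the point $(w(x),w'(x))$ never lies on the closed curve $a\mapsto(\theta(a),\theta'(a))$, and $(f(x),w(x))$ never lies on the closed curve $a\mapsto(\Theta(a),\theta(a))$. At $\lambda=0$, these points are $(1,0)$ and $(0,1)$, which lie inside the respective curves. By continuity in $\lambda$, they always do. This proves the claim.

\emph{Step 2: Rearrangement.} Both $w$ and $\theta$ have mean $1$. It therefore suffices to show that
\begin{align*}
G(c):=\frac1n\int_0^n(w-c)_+-\int_0^1(\theta-c)_+\leq0\qquad\text{for all }c.
\end{align*}
We may assume that $w$ is not constant. Then $G$ is continuously differentiable, and it vanishes outside $(\min\theta,\max\theta)$. Suppose that it has a positive maximum at $c=\theta(a)$, with $a\in(0,1/2)$.

Since $G'(c)=0$, the set $\{w>c\}$ has length $2an$ per period. Let it have $M$ components per period. By (\ref{eq:compare}), the integral of $w-1$ over each component is less than $2\Theta(a)$. Hence
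\begin{align*}
0<G(c)\leq\frac{2M\Theta(a)}n+2a(1-c)-\big(2\Theta(a)+2a(1-c)\big),
\end{align*}
so $M>n$. By (\ref{eq:compare}) at the $2M$ endpoints, $\{c<w\leq c+\epsilon\}$ has length at least $2M\epsilon/|\theta'(a)|$ per period for small $\epsilon>0$. It follows that
\begin{align*}
G'(c+\epsilon)\geq\frac{2\epsilon}{|\theta'(a)|}\Big(\frac Mn-1\Big)-o(\epsilon)>0,
\end{align*}
which contradicts maximality.

\section{Proof of Theorem \ref{thm:KL}}\label{app:KL}

From now on, $R$ and $P$ are fixed, and implied constants may depend on them. Let $S(x):=\sin(\pi x)/(\pi x)$. We use the classical asymptotic formula \cite[Section 8.22]{Szego75}
\begin{align*}
\varphi_j(x)=\Big(\frac2{\pi^2j}\Big)^{1/4}\Big(\cos\big(\sqrt{2j+1}\,x-j\pi/2\big)+O(j^{-1/2})\Big),
\end{align*}
which is uniform on compact sets. Summing over $j$ shows that, uniformly for $y$ and $v$ in compact sets,
\begin{align}
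K(y,v)=k\,S(k(y-v))+o(k).\label{eq:sine}
\end{align}
By Sturm comparison, consecutive zeros of $\tilde e_m$ in a compact set are $(1+o(1))/k$ apart.

\begin{lemma}\label{lem:entropy}
Let $m\to\infty$ through even integers, and let $s^2k^2\to u\in(0,\infty)$. For each $m$, let $\nu$ be the law of $\E[X|U]$ in a chain with slack at most $\delta_m$. Then
\begin{align*}
\liminf h(\nu*\gamma_{s^2})\geq\tfrac12\log(2\pi er)-\Lambda(u).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Put $\Phi(x):=x\log x$ and $w_m:=(\nu*\gamma_{s^2})/\gamma_r$. By Lemma \ref{lem:info}, the second moment of $\nu$ tends to $r$ and its fourth moment is bounded. So it suffices to show $\limsup\int\gamma_r\Phi(w_m)\leq\Lambda(u)$.

\emph{Step 1: Local bounds.} By (\ref{eq:flat}) and Lemma \ref{lem:quad}, the measure $\nu/\gamma_r$ gives mass $O(1/k)$ to each interval of length $1/k$ in $B=\{y^2\leq2Nr\}$. We have $\gamma_r(y')/\gamma_r(y)\leq e^{|y||y'-y|/r}$. For $|y|\leq m^{1/4}$, the points $y'$ with $|y'-y|>1$ contribute at most $\gamma_{s^2}(1)/\gamma_r(y)=o(1)$ to $w_m(y)$. It follows that $w_m=O(1)$ on $|y|\leq m^{1/4}$.

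\emph{Step 2: Local limits.} Let $v_m$ be a bounded sequence, and let $\mu_m$ be the image of $k\nu/\gamma_r$ under $y\mapsto k(y-v_m)$. By Step 1, along a subsequence $\mu_m$ converges vaguely to some $\mu$, and $w_m(v_m+x/k)\to(\mu*\gamma_u)(x)$ boundedly on compact sets. We claim that
\begin{align}
\int S(x-a)S(x-a')\mu(\mathrm{d}x)=S(a-a')\qquad\text{for all real }a,a'.\label{eq:iso}
\end{align}
Let $v:=v_m+a/k$ and $f_a(x):=K(v_m+x/k,v)/k$. By (\ref{eq:sine}) and Lemma \ref{lem:quad}, $f_a\to S(\cdot-a)$ locally uniformly, and $\int f_af_{a'}\mathrm{d}\mu_m\to S(a-a')$. Only the tails need to be controlled. The Christoffel-Darboux formula reads
\begin{align*}
(y-v)K(y,v)=\tau\sqrt m\big(\tilde e_m(y)\tilde e_{m-1}(v)-\tilde e_{m-1}(y)\tilde e_m(v)\big).
\end{align*}
As a function of $y$, this is $O_M(1)$ on $|y-v|\leq M$, and its squared $L^2$ norm is $O(k)$. Use Step 1 on $|y-v|\leq M$ and Lemma \ref{lem:quad} on the complement. This gives
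\begin{align*}
\int_{|x-a|>L}f_a^2\,\mathrm{d}\mu_m\leq O_M(1/L)+O(1/M^2),
\end{align*}
and (\ref{eq:iso}) follows on letting $L\to\infty$ and then $M\to\infty$.

\emph{Step 3: Periodization.} We show that, with the supremum over all nonnegative $\mu$ satisfying (\ref{eq:iso}),
\begin{align}
\limsup_{L\to\infty}\ \sup_\mu\frac1L\int_0^L\Phi(\mu*\gamma_u)\leq\Lambda(u).\label{eq:window}
\end{align}
Taking $a=a'$ shows that such measures have uniformly bounded mass on unit intervals. By the sampling theorem, (\ref{eq:iso}) extends to $\int fg\,\mathrm{d}\mu=\int fg\,\mathrm{d}x$ for all complex $f,g\in L^2(\mathbb{R})$ with spectrum in $[-\pi,\pi]$.

Fix $\eta\in(0,1)$, and let $\chi(x):=\int_0^L\eta S(\eta(x-a))^2\mathrm{d}a$. Take $f=g=S(\eta(x-a))e^{i\zeta x/2}$ and integrate over $a$. This gives $\int\chi e^{i\zeta x}\mathrm{d}\mu=\int\chi e^{i\zeta x}\mathrm{d}x$ for $|\zeta|\leq2\pi(1-\eta)$. The right-hand side is $L$ at $\zeta=0$ and vanishes at the other multiples of $2\pi/L$. So, after rescaling, the $L$-periodization $\mu^L$ of $\chi\mu$ satisfies the hypothesis of Theorem \ref{thm:lattice} with $n=\lfloor(1-\eta)L\rfloor$. Hence
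\begin{align*}
\frac1L\int_0^L\Phi(\mu^L*\gamma_u)\leq\Lambda(un^2/L^2).
\end{align*}
Since $S(x)^2=O(x^{-2})$, the measure $\mu^L$ has mass $O_\eta(1)$ on unit intervals, and the total variation of $\mu^L-\mu$ on $[0,L)$ is $O_\eta(\log L)$. The two smoothed densities are thus bounded, and their $L^1$ distance on $[0,L]$ is $o(L)$ uniformly in $\mu$. As $\Phi$ is uniformly continuous on bounded sets, letting $L\to\infty$ and then $\eta\to0$ proves (\ref{eq:window}).

\emph{Step 4: Summation.} Given $\epsilon>0$, choose $L$ such that the supremum in (\ref{eq:window}) is less than $\Lambda(u)+\epsilon$. Fix $M$. By Step 2, for large $m$ the average of $\Phi(w_m)$ over every interval of length $L/k$ in $[-M,M]$ is at most $\Lambda(u)+\epsilon$. So $\limsup\int_{-M}^M\gamma_r\Phi(w_m)\leq\Lambda(u)+\epsilon$. By Step 1, the range $M<|y|\leq m^{1/4}$ contributes $O(\int_{|y|>M}\gamma_r)$. Beyond that range, $\log w_m\leq O(\log m+y^2)$, so the fourth moment bound makes the contribution at most $O(m^{-1/2})$. Let $M\to\infty$ and $\epsilon\to0$.
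\end{IEEEproof}

We now prove Theorem \ref{thm:KL}. The case $P=\infty$ follows from Theorem \ref{thm:main}, so let $P<\infty$ and $P_0:=P-\psi(\sqrt r)$. With $\omega:=e^{-1-2P-2C}$, the function minimized in $\underline D:=\underline D(R,R_c,P|\KL)$ is
\begin{align*}
F(\sigma)=1+\sigma^2-2\sqrt{r(\sigma^2-\omega e^{\sigma^2})}.
\end{align*}
For large $R_c$, the derivative $F'$ changes sign once in $(0,1)$, from negative to positive. It does so at the point $\sigma_*$ determined by
\begin{align*}
\sigma_*^2=ra^2+s^2,\qquad s^2:=\omega e^{\sigma_*^2},\qquad a:=1-s^2.
\end{align*}
As $R_c\to\infty$, we have $\sigma_*^2\to r$ and $s^2=(r+o(1))e^{-2P_0-2C}$.

If $\sigma_*\leq\sigma(P)$, then $\underline D=F(\sigma(P))=1+\sigma(P)^2-2\sigma(P)\xi$, and the gap is zero by Theorem \ref{thm:known}. This settles the case $P_0<0$. It remains to consider $P_0\geq0$ and those $R_c$ with $\sigma_*>\sigma(P)$, which include all large $R_c$ when $P_0>0$. For these,
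\begin{align*}
\underline D=1+\sigma_*^2-2ar=1+s^2-ar(1+s^2).
\end{align*}
Given $u>0$, choose even integers $m$ with $s^2k^2\to u$. Then
\begin{align}
2m\beta=\big(2\pi e\,u\,e^{2P_0}+o(1)\big)\kappa(R)e^{2R_c}.\label{eq:mu}
\end{align}
We show that, for large $R_c$, the gap is at least $d\delta_m$ if $\Lambda(u)<P_0$, and at most $m^{O(1)}q^{2m}$ if $\Lambda(u)>P_0$. In view of (\ref{eq:mu}), this proves the theorem.

\emph{Converse:} Let $\Lambda(u)<P_0$. Suppose that, along a sequence $R_c\to\infty$, there are feasible pairs with $\|X-\hat X\|^2\leq\underline D+d\delta_m$. Let $Y:=\E[X|U]$, so that $\|Y\|^2\leq r$, and let
\begin{align*}
\Delta_2:=\E\big[\KL\big(p_{\hat X|U}\|\mathcal{N}(aY,s^2)\big)\big].
\end{align*}
The constraints (\ref{eq:feas}) give $-h(\hat X|U)\leq C+P-\frac12\log(2\pi)-\frac12\|\hat X\|^2$. Since $2(C+P+\log s)=\sigma_*^2-1=ra^2-a$, it follows that
\begin{align*}
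2s^2\Delta_2\leq s^2(ra^2-a)+\|\hat X-aY\|^2-s^2\|\hat X\|^2.
\end{align*}
Also, $\|X-\hat X\|^2=1-a\|Y\|^2+\big(\|\hat X-aY\|^2-s^2\|\hat X\|^2\big)/a$. Combining the two gives
\begin{align*}
d\delta_m\geq\|X-\hat X\|^2-\underline D\geq a(r-\|Y\|^2)+2s^2\Delta_2/a.
\end{align*}
So $X\leftrightarrow U\leftrightarrow Y$ has slack at most $\delta_m$ once $a\geq1/2$, and Lemma \ref{lem:entropy} applies to $Y$.

Talagrand's inequality \cite{Talagrand96} states that $W_2^2(p,\gamma_v)\leq2v\KL(p\|\gamma_v)$. Applied conditionally on $U$, it yields $Z\sim\mathcal{N}(0,s^2)$ independent of $U$ with $\|\hat X-aY-Z\|^2\leq\delta_m$. The density $f$ of $aY+Z$ satisfies $|(\log f)'(x)|\leq(3|x|+4\E|aY|)/s^2$ \cite[Proposition 2]{PW16}. As $\sqrt{\delta_m}/s^2\to0$, we obtain $-\E[\log f(\hat X)]=h(aY+Z)+o(1)$ and $\|\hat X-aY\|=s(1+o(1))$. By the Donsker-Varadhan inequality and Lemma \ref{lem:entropy},
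\begin{align*}
C\geq I(\hat X;Y)\geq\E\Big[\log\frac{\gamma_{s^2}(\hat X-aY)}{f(\hat X)}\Big]\geq\frac12\log\frac r{s^2}-\Lambda(u)-o(1)=C+P_0-\Lambda(u)-o(1).
\end{align*}
This is a contradiction.

\emph{Achievability:} Let $\Lambda(u)>P_0$. Take $U_0$ from the Hermite construction, with $\delta=m^{O(1)}q^{2m}$, and put $W_0:=a\sqrt r\,U_0/\|U_0\|$. The correlation of $X$ and $U_0$ is at least $\sqrt{1-\|X-U_0\|^2}$, so $\E[XW_0]\geq ar-O(\delta)$. Let $Z\sim\mathcal{N}(0,s^2)$ be independent of all else. We first show that
\begin{align}
\limsup h(W_0+Z)\leq\tfrac12\log(2\pi er)-\Lambda(u).\label{eq:hupper}
\end{align}
The scaling factor in $W_0$ tends to $1$. It thus suffices to bound $h(U_0+Z_1/k)$, where $Z_1\sim\mathcal{N}(0,u_m)$ is independent of $U_0$ and $u_m\to u$. This entropy is at most the cross entropy with respect to $\nu*\gamma_{u_m/k^2}$, with $\nu$ as in Lemma \ref{lem:channel}. By (\ref{eq:dhermite}), for each node $y$,
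\begin{align*}
(\nu*\gamma_{u_m/k^2})(y+z/k)\geq(1-o(1))\sum_i\gamma_{r'}(y_i)\gamma_{u_m}\big(z+k(y-y_i)\big).
\end{align*}
For $|y|>M$, keep only the term $y_i=y$. For $|y|\leq M$, keep also the $J$ nearest nodes on each side, whose spacing is $(1+o(1))/k$. Dominated convergence gives
\begin{align*}
\limsup h(W_0+Z)\leq\tfrac12\log(2\pi er)-\int\gamma_u(z)\log\sum_{|j|\leq J}\gamma_u(z-j)\,\mathrm{d}z+O_J(M^{-2}).
\end{align*}
Let $M\to\infty$ and then $J\to\infty$. Since $\int\gamma_u\log\theta_u=\Lambda(u)$, this proves (\ref{eq:hupper}).

Next, let $U_1\sim\mathcal{N}(0,r)$ be the output of the Gaussian test channel, for which $X-U_1\sim\mathcal{N}(0,d)$ is independent of $U_1$. Put $W_1:=aU_1$. With an independent Bernoulli variable $Q$, set
\begin{align*}
U:=(Q,U_Q),\qquad\hat X:=W_Q+Z.
\end{align*}
For every bias of $Q$, we have $I(X;U)=R$, $\|\hat X\|=\sigma_*$, and $\|X-\hat X\|^2\leq\underline D+O(\delta)$. Let
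\begin{align*}
h_*:=C+\tfrac12\log(2\pi es^2)=\tfrac12\log(2\pi er)-P_0+o(1).
\end{align*}
If $h(\hat X)=h_*$, then $I(\hat X;U)=C$ and $\KL(p_{\hat X}\|\gamma_1)=P$, so the pair is feasible. When $Q\equiv0$, (\ref{eq:hupper}) gives $h(\hat X)<h_*$ for large $R_c$. When $Q\equiv1$, the divergence is $\psi(\sigma_*)<P$, so $h(\hat X)>h_*$. The entropy of a two-component mixture is continuous in the weight. Hence some bias gives $h(\hat X)=h_*$.

\section{Proof of Theorem \ref{thm:W2lower}}\label{app:W2lower}

Let $(U,\hat X)$ be feasible and $Y:=\E[X|U]$. The monotone coupling gives $X'\sim\mathcal{N}(0,1)$ with $\hat X=T(X')$ for some function $T$ and with $\|X'-\hat X\|^2\leq P$. Choose $X'$ conditionally independent of $(X,U)$ given $\hat X$. Then $I(X';Y)\leq C$. By the Gaussian rate-distortion bound,
\begin{align}
\|Y\|^2\leq r,\qquad\E[YX']\leq\|Y\|\sqrt{1-e^{-2C}}\leq\xi.\label{eq:corr}
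\end{align}

As in \cite{FMM21}, we pass through $\tilde X:=\E[X|\hat X]=\E[Y|\hat X]$. Let $z:=\|\tilde X\|^2$. The pair $(U,\tilde X)$ is feasible for $P=\infty$, so $r-z\geq D(R,R_c,\infty)-d$. Since $\E[\tilde XX']=\E[YX']\leq\xi$, the triangle inequality gives
\begin{align*}
\|X-\hat X\|^2=1-z+\|\tilde X-\hat X\|^2\geq f(z):=1-z+\Big(\sqrt{(1+z-2\xi)_+}-\sqrt P\Big)_+^2.
\end{align*}
We have $f(r)=D^*(R,R_c,P)$ and $f'(z)\leq-\min\{1,\sqrt{P/P'}\}$ for $z\leq r$. This proves (\ref{eq:W2lower}).

To compare $D^*$ with $\underline D'$, assume $P<\infty$, since otherwise both equal $d$. Let $Y\sim\mathcal{N}(0,r)$ and $X'\sim\mathcal{N}(0,1)$ now be jointly Gaussian with $\E[YX']=\xi$. Put
\begin{align*}
\lambda:=(1-\sqrt{P/P'})_+,\qquad V:=(1-\lambda)Y+\lambda X',\qquad W:=\E[V|Y],\qquad\sigma:=\|V\|.
\end{align*}
Then $\|X'-V\|^2\leq P$ and $\sigma\in[(1-\sqrt P)_+,1]$. For every $\alpha>0$,
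\begin{align*}
e^{-C}\leq\|X'-\alpha W\|\leq\sqrt{1-\alpha(1+\sigma^2-P)+\alpha^2\sigma^2}+\alpha\|V-W\|.
\end{align*}
So $\delta_+^2(\sigma,\alpha)\leq\sigma^2-\|W\|^2$. Since $W$ is a positive multiple of $Y$,
\begin{align*}
\underline D'\leq1+\sigma^2-2\sqrt r\|W\|=d+\|Y-V\|^2=d+\lambda^2P'=D^*.
\end{align*}

\section{Proof of Theorem \ref{thm:W2}}\label{app:W2}

Let $D_\infty:=d+(1-\sqrt r-\sqrt P)_+^2$. Dropping $\delta_+$ from the definition of $\underline D'$ shows that $D_\infty\leq\underline D'\leq D^*$. It therefore suffices to bound $D-D_\infty$ from above and $D-D^*$ from below. Note that $P'-P_c=2\sqrt r(1-\sqrt{1-e^{-2C}})=\Theta(e^{-2R_c})$.

\emph{Case $P>P_c$:} Here $D^*=D_\infty=d$ for large $R_c$, and the lower bound is (\ref{eq:lower}). Let $U$ be given by the Hermite construction in the proof of (\ref{eq:upper}). The divergence bounds in Lemma \ref{lem:channel} show, through characteristic functions, that $p_U\to\gamma_r$ weakly. Since also $\|U\|^2\to r$, we have $W_2^2(\gamma_1,p_U)\to P_c<P$. So $\hat X=U$ is feasible for large $R_c$, and (\ref{eq:upper}) applies.

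\emph{Upper bound for $P<P_c$:} The Gaussian reconstruction with $\sigma=1-\sqrt P$ gives $D-D_\infty\leq2\sigma(\sqrt r-\xi)=O(e^{-2R_c})$.

\emph{Upper bound for $P=P_c$:} Take $U$ from the lattice construction, which applies for large $R_c$. There $\sup|g-1|=O(\sqrt\delta)$, so
\begin{align*}
p_U(\{y\})=(1+O(\sqrt\delta))\gamma_{r'}(y)/\bar k,\qquad y\in\mathbb{Z}/\bar k.
\end{align*}
Spread each atom uniformly over its cell. The resulting density has ratio $\exp(O((1+|y|)/\bar k))$ to $\gamma_{r'}$. Its $\chi^2$-divergence from $\gamma_{r'}$, and hence its Kullback-Leibler divergence, is $O(\bar k^{-2})$. By Talagrand's inequality, $W_2(p_U,\gamma_{r'})=O(1/\bar k)$. So $U$ can be coupled with a standard Gaussian at correlation $1-O(e^{-2R_c})$.

Let $\hat X:=\sigma U/\|U\|$ with $\sigma:=\sqrt r+c_2e^{-2R_c}$. For a large constant $c_2$,
\begin{align*}
W_2^2(\gamma_1,p_{\hat X})\leq(1-\sigma)^2+O(e^{-2R_c})\leq P_c.
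\end{align*}
The distortion is at most $1+\sigma^2-2\sigma\sqrt{r-3\delta}=d+O(e^{-4R_c})$.

\emph{Lower bound for $P\leq P_c$:} Let $s:=e^{-C}$ and $\lambda:=1-\sqrt{P/P'}\in(0,1)$. Then $\lambda$ is bounded away from $1$. It is $\Theta(1)$ if $P<P_c$ and $\Theta(s^2)$ if $P=P_c$. So it suffices to rule out a sequence of feasible pairs with $\|X-\hat X\|^2-D^*=o(\lambda s^2)$.

Take $Y$, $X'$, and $T$ as at the start of Appendix \ref{app:W2lower}, and put $E:=\hat X-(1-\lambda)Y-\lambda X'$. We have the identity
\begin{align*}
\|Y-\hat X\|^2=\lambda\|Y-X'\|^2-\frac\lambda{1-\lambda}\|\hat X-X'\|^2+\frac{\|E\|^2}{1-\lambda}.
\end{align*}
Since $\|X-\hat X\|^2=1-\|Y\|^2+\|Y-\hat X\|^2$ and $P=(1-\lambda)^2P'$, it gives
\begin{align*}
\|X-\hat X\|^2-D^*\geq(1-\lambda)(r-\|Y\|^2)+2\lambda(\xi-\E[YX'])+\frac{\|E\|^2}{1-\lambda}.
\end{align*}
By (\ref{eq:corr}), each of the three terms is nonnegative, so each is $o(\lambda s^2)$. Let $Y_0:=Y\,\E[YX']/\|Y\|^2$. The first two terms give $\|X'-Y_0\|^2=s^2(1+o(1))$. The third gives $\|Y_0-G(X')\|=o(s)$, where $G$ is a scalar multiple of $x\mapsto T(x)-\lambda x$.

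Let $Z$ be a standard Gaussian independent of $Y_0$. Let $Q_j$ be the law of $(Y_0,Y_0+sZ+js)$ for $j=0,1$. Since $h(X'|Y_0)\geq\frac12\log(2\pi es^2)$,
\begin{align*}
\KL(p_{Y_0X'}\|Q_0)\leq\frac{\|X'-Y_0\|^2}{2s^2}-\frac12\to0.
\end{align*}
By Pinsker's inequality, $(y-G(x))/s\to0$ in probability when $(y,x)\sim Q_0$. The same holds under $Q_1$, because $\mathrm{d}Q_1/\mathrm{d}Q_0$ is bounded in $L^2(Q_0)$. Hence $(x-G(x))/s$ converges in law to $\mathcal{N}(0,1)$ under $Q_0$ and to $\mathcal{N}(1,1)$ under $Q_1$.

This statistic depends only on $x$. In total variation, the $x$-marginals of $Q_0$ and $Q_1$ are within $o(1)$ of $\mathcal{N}(0,1)$ and $\mathcal{N}(s,1)$, respectively, and hence within $o(1)$ of each other. The two limits must then agree, which is a contradiction.

\end{document}
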